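\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\HH}{\mathbf H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
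\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}

\title{Counting supersingular curves of genus five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every sufficiently large prime $p$, we prove that only finitely many supersingular curves of genus five in characteristic $p$ are unramified double covers of curves of genus three, and that their number is asymptotic to $p^{12}/23040$. This confirms a heuristic of Booher and Pries, who proved that one such curve exists when $p$ is congruent to three modulo four. We also prove that the number of isolated supersingular double covers of genus three curves with two branch points, which have genus six, is asymptotic to $p^{18}/24192$.

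2020 MSC primary: 11G20, 14H30, 14H40. Secondary 11G18, 14C17, 14H10.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $k=\overline{\FF}_p$. A smooth projective connected curve over $k$ is \emph{supersingular} when its Jacobian is isogenous to a power of a supersingular elliptic curve. Such a curve of genus $g$ is known to exist for every $p$:
\begin{enumerate}
\item if $g\le 3$, by work of Deuring, Serre, and Oort, see \cite{IKO,Oort};
\item if $g=4$, by Kudo, Harashita, and Senda \cite{KHS};
\item if $g=5,6$, by Ray, see \cite[Section~1]{Kudo}; for $g=5$, also by Kudo \cite[Theorem~1.1]{Kudo}.
\end{enumerate}

Booher and Pries \cite{BP} proposed looking for supersingular curves among the double covers $\pi:Y\to X$ of curves of genus $3$ with zero or two branch points. The Prym $P$ of $\pi$ is then a principally polarized (p.p.) abelian variety of dimension $2$ or $3$, and $\Jac(Y)$ is isogenous to $J\times P$, where $J=\Jac(X)$. The two families have dimensions $6$ and $8$, while supersingularity imposes $4+2$ and $4+4$ conditions.

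\begin{conj}[{\cite[Conjectures~1.1 and~5.10]{BP}}]\label{conj}
For each odd prime $p$, some smooth curve of genus $3$ over $k$ has
\begin{enumerate}[(a)]
\item an unramified double cover which is a supersingular curve of genus $5$;
\end{enumerate}
and some smooth curve of genus $3$ over $k$ has
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item a double cover with two branch points which is a supersingular curve of genus $6$.
\end{enumerate}
\end{conj}

The main theorem of \cite{BP} is part (a) for $p\equiv 3 \bmod 4$. Booher and Pries also suggested that the covers in (a) should be finite in number, and they attached to the problem the intersection number
\[
N_p=\frac{(p-1)^3(p^2-1)(p^3-1)(p^4-1)}{46080}.
\]
Families of singular curves contribute to $N_p$, so they could not draw a conclusion from it \cite[Sections~5.2 and~5.3]{BP}.

\subsection{The Count in Genus Five}

Our main result shows that both predictions are correct for large $p$, with no congruence condition.

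\begin{theorem}\label{Tfive}
For every sufficiently large prime $p$, there are only finitely many isomorphism classes of supersingular curves $Y$ of genus $5$ over $k$ which are unramified double covers of a curve $X$ of genus $3$. As $p\to\infty$, their number is
\[
(1+o(1))\,\frac{p^{12}}{23040}.
\]
For all but $o(p^{12})$ of them, $X$ is not hyperelliptic, $\Aut(Y)$ has order $2$, and $Y$ has $a$-number $2$.
\end{theorem}

The curves are counted without multiplicities. Weighting them by $1/\#\Aut(Y)$ gives a total asymptotic to $N_p$. The curves constructed in \cite{BP} have extra automorphisms and $a$-number at least $3$, so they lie among the $o(p^{12})$ exceptions.

\subsection{A Variation in Genus Six}

Call a cover \emph{isolated} if $Y$ is supersingular and the cover is an isolated point of the supersingular locus in its moduli space.

\begin{theorem}\label{Tsix}
As $p\to\infty$, the number of isomorphism classes of isolated double covers $Y\to X$ over $k$, with $X$ smooth of genus $3$ and $Y$ smooth of genus $6$, is
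\[
(1+o(1))\,\frac{p^{18}}{24192}.
\]
For all but $o(p^{18})$ of them, $X$ is not hyperelliptic, $\Aut(Y)$ has order $2$, and $Y$ has $a$-number $2$.
\end{theorem}

In particular, both parts of Conjecture~\ref{conj} hold for all but finitely many $p$. We do not obtain an explicit bound for the excluded primes or for the error terms, and we do not prove that every supersingular cover of genus $6$ is isolated.

\subsection{Strategy of the Proof}

In Section~\ref{Sprym}, we compute the intersection number of the locus of pairs $(J,P)$ with the supersingular locus. There are three reasons why it might overcount the curves: the intersection can have components of positive dimension, its points can have large multiplicity or represent singular curves, and as many as $p^5$ branches of the supersingular locus can pass through one abelian threefold.

In Section~\ref{Sleaves}, we show that the components of the supersingular locus are leaves of a foliation which is defined in characteristic zero. In Section~\ref{Sexcess}, the Ax--Schanuel theorem shows that excess intersection forces a leaf to be tangent to one of finitely many special subvarieties. A count of Dieudonn\'e lattices shows that this happens for only a proportion $O(1/p)$ of the components. In Section~\ref{Sfinite}, we exclude the remaining families of smooth curves of genus $5$. In Section~\ref{Scount}, auxiliary polynomials show that almost all of the intersection number comes from smooth curves, each lying on a single branch and counted once.

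\subsection{Relation to Previous Work}

The results listed above prove existence rather than a count. Kudo's curves of genus $5$ are constructed as double covers of elliptic curves, which is a different setting from Conjecture~\ref{conj}. Part (a) of the conjecture was checked by computer for $p<100$ in \cite[Theorem~1.3]{BP}.

We use the description of the supersingular locus due to Katsura, Li, and Oort \cite{KO,LO}, and its cycle class, due to Ekedahl and van der Geer and proved for $g=3$ in \cite{GH}. Pieper \cite{Pieper} studied transversality of this locus with the hyperelliptic locus. The idea of carrying the Ax--Schanuel theorem to large characteristic through jets of the period map is due to Urbanik and Yang \cite{UY1}, who apply it to supersingular loci in moduli of curves in \cite{UY2}. Here we use it also to bound multiplicities, which is what yields a lower bound for the number of curves. The auxiliary polynomials follow Stepanov's method \cite{Stepanov}. Lemma~\ref{Lcdf} adapts the Castelnuovo--de Franchis argument, using the adjoint form of Collino and Pirola \cite{CP}.

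\section{The Prym Map and an Intersection Number}\label{Sprym}

Throughout, $\fo$ is the ring of integers of a number field containing $\sqrt{-1}$, with finitely many primes inverted, including $2$. We enlarge $\fo$ when necessary. The prime $p$ is always sufficiently large, and we choose a homomorphism $\fo\to k$. An object is \emph{fixed} if it is defined over $\fo$, independently of $p$. Implied constants depend only on fixed objects.

\subsection{The Moduli Spaces}

\begin{notation}
Let $A_g$ be the moduli scheme over $\fo$ of p.p.\ abelian varieties of dimension $g$ with symplectic level $4$ structure, and let $S_g\subset A_{g,k}$ be its supersingular locus. Let $\cH$ be the first de Rham cohomology of the universal abelian scheme, with its symplectic pairing, its Gauss--Manin connection $\nabla$, and its Hodge bundle $\EE\subset\cH$. The Kodaira--Spencer isomorphism identifies a tangent vector $\xi$ to $A_g$ with the symmetric form $\xi(e,e')=\langle\nabla_\xi e,e'\rangle$ on $\EE$.
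\end{notation}

\begin{notation}
Let $h\in\{2,3\}$, let $r=h+1$, and let $A=A_3\times A_h$. Let $\cR$ be the stack of double covers $Y\to X$ of smooth connected curves of genera $3+h$ and $3$. It has dimension $2h+2$. Let $\overline{\cR}$ be its smooth compactification by admissible covers \cite{ACV}. Let $R^c$ classify the admissible covers for which $Y$ has compact type, together with level structures on $J$ and $P$. Let $R\subset R^c$ be the locus of smooth covers. The forgetful map $R\to\cR$ has degree $\mu=\#\Sp_6(\ZZ/4\ZZ)\cdot\#\Sp_{2h}(\ZZ/4\ZZ)$. We write
\[
\rho=(J,P):R^c\to A,\qquad Z=\rho(R^c),\qquad \zeta=\rho_*[R^c],
\]
and we let $\fa$ be the ideal sheaf of $Z$.
\end{notation}

The map $\rho$ is proper, since a stable curve has compact type exactly when its Jacobian is an abelian variety. The polarized Jacobian of $Y$ is a quotient of $J\times P$ by a subgroup of the $2$-torsion. So the Torelli theorem shows that the objects of $R$ have no automorphisms and that $\rho|_R$ is quasi-finite. Thus $R$ is a quasi-projective scheme, and $Z$ is closed of pure codimension $r$ in $A$.

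A smooth cover is given by its branch divisor $D$ and a divisor class $\eta$ with $2\eta\sim D$. The cotangent space of $R$ is $H^0(X,2K+D)$. The Hodge bundles of $J$ and $P$ have fibers $H^0(X,K)$ and $H^0(X,K+\eta)$, and the codifferential of $\rho$ is given by multiplication of sections.

\begin{lemma}\label{Lprym}
\begin{enumerate}[(a)]
\item If $h=2$, then $Z\to A_3$ is quasi-finite, and $R\to A_2$ is smooth of relative dimension $3$.
\item If $h=3$, then both maps $R\to A_3$ have fibers of dimension at most $3$, and they are smooth where $X$ is not hyperelliptic. At a point of $R^c-R$, either $J\cong P$, or neither $J$ nor $P$ is simple.
\item The monodromy group of each component of $Z_\CC$ is Zariski dense in $\Sp_6\times\Sp_{2h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At a point of $R^c$, every node of $X$ is separating, so $\pi$ is \'etale. The dual graph of $Y$ is a tree, so $\pi$ splits over all components of $X$ except one. Then $P$ is the product of the Prym over that component and the Jacobians of the others. By the Torelli theorem, $J$ determines $P$ up to finitely many choices. The second claim holds because two independent sections on an irreducible curve satisfy no quadratic relation.

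(b) The map $J$ has fibers of dimension $2$ and is smooth away from the hyperelliptic locus. The three sections of $K+\eta$ satisfy at most one quadratic relation, so the differential of $P$ has rank at least $5$. If $X$ is not hyperelliptic, then $\eta$ is not effective, so $|K+\eta|$ has no base point. Its degree $5$ is odd, so its image is not a conic, and the rank is $6$.

Suppose a node divides $X$ into parts $X_1,X_2$ of positive genus. Then $P=P_1\times P_2$, where $\dim P_i\le g(X_i)$, because the cover of $X_i$ has at most two branch points in the smooth locus of $X_i$. Equality holds since $\dim P=3$. For any other point of $R^c-R$, the branch points lie on a rational tail, and the cover is \'etale over the component of genus $3$. It splits there since $\dim P=3$, and so $P\cong J$.

(c) Each component dominates both factors. By Goursat's lemma, the claim can fail only if $h=3$ and the connected monodromy group is the graph of an automorphism of $\Sp_6$. The component would then lie in a Hecke correspondence, which has dimension $6<8$.
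\end{proof}

\subsection{Bounds on Degrees}

We choose a projective embedding of each fixed quasi-projective scheme. The degree of a closed subset of its fiber over $k$ is the sum of the degrees of the closures of its components. Another choice of embedding changes degrees by a bounded factor. We use B\'ezout's theorem in the refined form of \cite[Section~12.3]{Fulton}.

Let $\Xi_1\subset A_{3,k}$ be the locus of $p$-rank $0$, and let $\Xi_2\subset\Xi_1$ be the locus where the $a$-number is at least $2$. Both are given the reduced structure.

\begin{lemma}\label{Ldegree}
\begin{enumerate}[(a)]
\item The preimage of a closed set $\Xi$ under a fixed morphism of quasi-projective schemes has $O(\deg\Xi)$ irreducible components.
\item If $I\to A$ is a fixed quasi-projective morphism and $\Gamma\subset I_k$ is complete of dimension $r$, then $\zeta\cdot\Gamma=O(\deg\Gamma)$.
\item A closed subset $\Xi$ of $A_{g,k}$ or $A_k$ contains $O(p^{\dim\Xi}\deg\Xi)$ superspecial points.
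\item The sets $\Xi_1$ and $\Xi_2$ have degree $O(p^6)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply B\'ezout's theorem to the graph of the morphism. For (b), resolve the structure sheaves of the components of $Z$ by vector bundles. This expresses $\zeta$ as a fixed polynomial in the hyperplane class and the Chern classes of fixed globally generated bundles. On $\Gamma$, each monomial lies between $0$ and the monomial obtained by replacing each $c_i$ by $c_1^i$ \cite[Example~12.1.7]{Fulton}. The latter is $O(\deg\Gamma)$.

The bundles $\EE\subset\cH$ and the Verschiebung $V:\cH\to\EE^{(p)}$ extend to a fixed smooth projective toroidal compactification \cite{FC,EG}. So a rank condition on $V^j|_\EE$ is cut out by forms of degree $O(p^j)$. The superspecial locus is finite and is defined by $V|_\EE=0$, which gives (c). The locus $a\ge2$ has pure codimension $3$, hence degree $O(p^3)$. Inside it, $\Xi_2$ has pure codimension $1$ and is defined by $V^2|_\EE=0$. Finally, $\Xi_1$ has class $(p-1)(p^2-1)(p^3-1)\lambda_3$. See \cite[Section~2]{GH} for these facts about Ekedahl--Oort strata.
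\end{proof}

\subsection{The Intersection Number}

Write $\lambda_i=c_i(\EE)$. On a toroidal compactification, $\lambda_1^2=2\lambda_2$, and $\lambda_1^4=8\lambda_1\lambda_3$ when $g=3$. By \cite[Theorem~1.2]{GH},
\[
[S_2]=(p-1)(p^2-1)\lambda_2,\qquad [S_3]=(p-1)^2(p^3-1)(p^4-1)\lambda_1\lambda_3.
\]

\begin{proposition}\label{Pnumber}
Let $\beta_2=1/23040$ and $\beta_3=1/24192$. Then
\[
\frac2\mu\,\zeta\cdot[S_3\times S_h]=\beta_h\,p^{6h}+O(p^{6h-1}).
\]
\end{proposition}

\begin{proof}
On $\overline\cR$, write $\lambda_i$ and $\lambda_i'$ for the Hodge classes of $J$ and $P$. By the projection formula, the coefficient of $p^{6h}$ is
\[
2\int_{\overline\cR}\lambda_1\lambda_3\cdot\tfrac12(\lambda_1')^2\quad(h=2),
\qquad
2\int_{\overline\cR}\lambda_1\lambda_3\cdot\tfrac18(\lambda_1')^4\quad(h=3).
\]
These numbers can be computed over $\CC$. Because of the factor $\lambda_3$, we only need $\lambda_1'$ on the locus where $X$ has compact type. Let
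$L=\int_{\overline\cM_3}\lambda_1^3\lambda_3=\int_{\overline\cM_3}\lambda_2^3=1/725760$, see \cite[Theorem~4]{FP}.

We apply Mumford's formula $12\lambda_1=\kappa_1-\psi+\delta$ to $X$, marked at the branch points, and to $Y$, marked at the ramification points. Let $\delta'$ be the part of $\delta$ for which the node is a branch point. The classes $\kappa_1,\psi,\delta$ for $Y$ are $2\kappa_1$, $\psi/2$, and $2\delta-\frac32\delta'$. Hence
\begin{equation}\label{Elambda}
\lambda_1'=\lambda_1+\theta/4,\qquad\text{where }\theta=(\psi-\delta')/2.
\end{equation}
If $h=2$, then $\theta=0$ and $\overline\cR$ has degree $63/2$ over $\overline\cM_3$. The coefficient is $63L/2=\beta_2$.

Suppose $h=3$. Then $\overline\cR$ has degree $64/2$ over the quotient of $\overline\cM_{3,2}$ which forgets the order of the two points $x_1,x_2$. So the coefficient is $4\int_{\overline\cM_{3,2}}\lambda_1\lambda_3(\lambda_1+\theta/4)^4$. By Hain's formula \cite{GZ}, $\theta$ is the pullback of the rigidified symmetric theta class along the section $x_1-x_2$ of the universal Jacobian. Thus $\theta^4=0$ on the compact type locus \cite{DM}. The terms of degree less than $2$ in $\theta$ vanish for reasons of dimension. The other two terms contain $\lambda_2\lambda_3$, which vanishes on the boundary of $\overline\cM_3$, so we may push them forward over $\cM_3$.

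Over $\cM_3$, the space $\overline\cM_{3,2}$ is the square of the universal curve, and $\theta=\frac12(K_1+K_2)+d$, where $d$ is the diagonal. Using $d^2=-K_1d$, we find that $\theta^2$ pushes forward to $8+8-4=12$, and $\theta^3$ pushes forward to $(3+3-3+1)\kappa_1=48\lambda_1$. The coefficient is therefore
\[
4\left(\tfrac{6}{16}\cdot12+\tfrac4{64}\cdot48\right)L=30L=\beta_3.\qedhere
\]
\end{proof}

\section{The Supersingular Locus as a Union of Leaves}\label{Sleaves}

\subsection{A Fixed Foliation}

In what follows, $U_i$ denotes an isotropic subspace of $\cH$ of dimension $i$.

\begin{definition}
Let $I_2\to A_2$ be the bundle of lines $U_1\subset\EE$. Let $I_3\to A_3$ be the bundle of flags $U_1\subset U_2\subset U_3$ with $U_2\subset\EE$. Let $\Delta\subset I_3$ be the divisor $U_3=\EE$; it is the flag bundle of $\EE$. Let $\cF_g\subset TI_g$ consist of the vectors along which $U_1$ is horizontal and, if $g=3$, along which $U_3$ is also horizontal.

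For $y\in I_g$, let $\Omega_y$ be the variety of Lagrangian subspaces of $\cH_y$ which contain $U_1$ and, if $g=3$, meet $U_3$ in dimension at least $2$.
\end{definition}

If $g=2$, then $\Omega_y$ is a line. If $g=3$, it is a quadric cone with vertex $U_3$, and the choice of $U_2$ gives its minimal resolution. Over $\CC$, a flat trivialization of $\cH$ identifies $A_g$ locally with the Lagrangian Grassmannian. It identifies $\cF_g$ with the relative tangent bundle of the smooth map which remembers only $U_1$, or only $(U_1,U_3)$. So $\cF_g$ is a subbundle of rank $g-1$. It follows, also in large characteristic, that $\cF_g\to TA_g$ has rank one along $\Delta$ and is injective elsewhere. For $y\notin\Delta$, its image is the tangent space of $\Omega_y$ at $\EE$, namely
\begin{equation}\label{Etangent}
\sT_y=\{\xi:\xi(U_1,\EE)=0\}\ \ (g=2),\qquad
\sT_y=\{\xi:\xi(U_1,\EE)=\xi(U_2,U_2)=0\}\ \ (g=3).
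\end{equation}
When $g=3$, the radical of a nonzero $\xi\in\sT_y$ is either $U_1$ or $U_2$.

\subsection{Flag Type Quotients}\label{ssflag}

We recall the structure of $S_2$ and $S_3$ from \cite{KO} and \cite[Sections~3 and~9]{LO}; see also \cite[Section~3]{KYY}. For $g=2,3$, let $\Sigma_g$ be the moduli space of polarized flag type quotients $B_{g-1}\to\cdots\to B_0$ with level structure. Here $B_0$ is p.p., $B_{g-1}$ is superspecial and constant on each component, and $G_i=\ker(B_i\to B_{i-1})$ is locally isomorphic to $\alpha_p^i$. On contravariant Dieudonn\'e modules, a point is a chain $M_0\subset\cdots\subset M_{g-1}$ with
\[
M_0^\vee=M_0,\quad M_{g-1}^\vee=F^{g-1}M_{g-1},\quad (F,V)M_i\subset M_{i-1},\quad (F,V)M_1\subset M_1^\vee,\quad \dim M_i/M_{i-1}=i.
\]
Sending a chain to $B_0$ gives a surjection $\Sigma_g\to S_g$.

Each component of $\Sigma_2$ is the projective line of choices for $M_0/M_1^\vee\subset M_1/M_1^\vee$, and it has $p^2+1$ superspecial points. A point of $S_2$ has $p+1$ preimages if it is superspecial, and one otherwise.

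For $g=3$, the lattice $N=FM_2$ is self-dual and superspecial. It defines a superspecial point of $A_3$, which we call the \emph{center} of the component. The components of $\Sigma_3$ are in bijection with their centers. The line $v=VM_1/VN\subset N/VN$ varies on the Hermitian curve $\langle Fv,v\rangle=0$, a smooth plane curve of degree $p+1$. The component is a $\PP^1$-bundle over this curve, whose fibers parametrize the lines $M_0/M_1^\vee\subset M_1/M_1^\vee$. The condition $M_0=N$ defines a section $T$, which is contracted to the center. The lattice $M_1$ is superspecial on exactly $p^3+1$ fibers, which we call \emph{special}. Each special fiber has $p^2+1$ superspecial points.

\begin{lemma}\label{Lfibers}
A point of $\Sigma_3$ has $a$-number $1$ if and only if it lies neither on a section $T$ nor on a special fiber. In this case $M_1^\vee=(F,V)M_0$ and $FN=(F,V)^2M_0$. Away from the sections $T$, a point of $S_3$ of $a$-number $1$, $2$, or $3$ has $1$, $p^2+1$, or $p^2(p^3+1)$ preimages, respectively.
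\end{lemma}

\begin{proof}
If $M_1$ is superspecial, then $FM_0$ and $VM_0$ both contain $FM_1^\vee$ with colength one, so the $a$-number is at least $2$. Otherwise $FM_1\neq VM_1$, and comparing lengths gives $(F,V)M_1=M_1^\vee$ and $(F,V)M_1^\vee=FN$. If also $M_0\ne N$, then $M_1=M_0+N$, and the two formulas follow.

When the $a$-number is $2$, we must have $M_1=M_0+FV^{-1}M_0$. Then $N$ is any of the $p^2+1$ superspecial lattices strictly between $M_1^\vee$ and $M_1$. When it is $3$, there are $p^3+1$ choices for $M_1$, and then $p^2$ choices for $N\ne M_0$.
\end{proof}

We lift $\Sigma_g\to A_g$ to $I_g$ by setting
\[
U_1=\ker(\cH(B_0)\to\cH(B_1)),\quad
U_2=\operatorname{im}(\EE(B_1^\vee)\to\EE(B_0)),\quad
U_3=\operatorname{im}(\cH(B_2^\vee)\to\cH(B_0)),
\]
using only $U_1$ when $g=2$. At a point, $\cH=M_0/pM_0$ and $\EE=VM_0/pM_0$, and
\begin{equation}\label{Eflag}
U_1=pM_1/pM_0,\qquad U_2=VM_1^\vee/pM_0,\qquad U_3=FN/pM_0.
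\end{equation}
So the $U_i$ are isotropic subbundles with the required ranks and inclusions. The preimage of $\Delta$ is the union of the sections $T$.

\begin{proposition}\label{Pleaves}
\begin{enumerate}[(a)]
\item The map $\Sigma_g\to I_{g,k}$ is a closed immersion, and $T\Sigma_g=\cF_g|_{\Sigma_g}$. In particular, $\Sigma_g\to S_g$ is birational, and it is unramified away from $\Delta$.
\item The curve $\Sigma_2$ has $O(p^2)$ components. Each has degree $O(p)$, and $\lambda_1$ has degree $p-1$ on it.
\item The surface $\Sigma_3$ has $O(p^6)$ components. Each has degree $O(p^3)$, and $T^2=-2(p+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{Eflag}, the map is injective on points. Isogenies induce horizontal maps on $\cH$, so $U_1$ and $U_3$ are horizontal, and $T\Sigma_g$ maps to $\cF_g$. These bundles have the same rank. Suppose a tangent vector maps to zero. Then $\EE$ and all the $U_i$ are horizontal along it. If $g=3$, the preimage of $U_2$ in the constant bundle $\cH(B_2^\vee)$ is the annihilator of $v$, so the vector is tangent to a fiber. On that fiber, or on a component of $\Sigma_2$, the variety $B_1$ is constant. The image of $\EE(B_0)\to\EE(B_1)$ is the annihilator of $\operatorname{Lie}G_1$, which is the parameter on this projective line. This image is horizontal along the vector, so the vector is zero.

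(b), (c) The numbers of components follow from Lemma~\ref{Ldegree}(c) and the description above. Let $x_i=c_1(\omega_{G_i})$. Since $G_i$ has height one, there is an exact sequence
\[
0\to\omega_{G_i}^{(p)}\to\EE(B_{i-1})\to\EE(B_i)\to\omega_{G_i}\to0.
\]
So $c_1(U_1)=px_1$ and $\lambda_1=(p-1)\sum x_i$. The class $x_1$ has degree one on each of the projective lines above. A fixed combination of $\lambda_1$ and the $c_1(U_i)$ is ample on $I_g$, so (b) follows.

For $g=3$, the class $x_2$ is the hyperplane class of the Hermitian curve, so $x_2^2=0$ and $x_1x_2=p+1$. By the proof of (a), $c_1(U_3/U_2)=x_2$. Also $\EE/U_2$ is the cotangent space of the Cartier dual of $G_1$, which has class $-x_1$. Thus $\EE$ has Chern roots $px_1$, $(p-1)x_2$, and $-x_1$. The relation $\lambda_1^2=2\lambda_2$ gives $x_1^2=0$, and the bound on the degree follows. Since $T$ is a section and $\lambda_1\cdot T=0$, its numerical class is $x_1-x_2$. This gives $T^2$.
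\end{proof}

\begin{notation}
Let $I=I_3\times I_h$, with the product foliation $\cF$ of rank $r$, and let $I_Z\subset I$ be the preimage of $Z$. Let $\Sigma=\Sigma_3\times\Sigma_h$. It has $O(p^{4h})$ components, each of degree $O(p^{2h})$. For $w=(y,y')\in I$, let $\Omega_w=\Omega_y\times\Omega_{y'}$. We call $w$ a \emph{vertex} if one of its coordinates lies in $\Delta$. Otherwise we let $\sT_w=\sT_y\oplus\sT_{y'}$.
\end{notation}

\subsection{Density of the Components}

\begin{lemma}\label{Ldense}
A hypersurface of bounded degree in $I_k$ contains $O(p^{4h-1})$ components of $\Sigma$, where the constant depends on the bound.
\end{lemma}

\begin{proof}
First let $H\subset I_{2,k}$ be a hypersurface of bounded degree. By Lemma~\ref{Ldegree}(c), it contains the whole fiber over $O(p^2)$ superspecial points, and it meets each of the other $O(p^3)$ superspecial fibers in $O(1)$ points. So it contains $O(p^3)$ superspecial points of $\Sigma_2$, and hence $O(p)$ components.

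Next let $H\subset I_{3,k}$ be a hypersurface of bounded degree. No component of $\Sigma_3$ lies in $\Delta$, so we may assume that $H$ does not contain $\Delta$. Suppose that $H$ contains the component with center $z$. Its section $T$ is the curve $\{(Fv,v)\}$ in the flag variety $\Delta_z=\{(u,v):\langle u,v\rangle=0\}$. At a point $(Fv_0,v_0)$, it has contact of order at least $p$ with the line $u=Fv_0$. So $H$ contains all of these lines. They sweep out an irreducible surface of degree greater than $p$, and therefore $H\supset\Delta_z$. The points $z$ with this property form a proper closed subset of $A_{3,k}$ of bounded degree. By Lemma~\ref{Ldegree}(c), $H$ contains $O(p^5)$ components.

Finally let $H\subset I_k$. The points $y$ with $\{y\}\times I_{h,k}\subset H$ lie in a hypersurface of bounded degree, which contains $O(p^5)$ components of $\Sigma_3$. On each other component, choose a point $y$ outside this hypersurface, and apply the preceding bounds to the fiber of $H$ over $y$.
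\end{proof}

\section{Controlling the Excess Intersection}\label{Sexcess}

\subsection{A Local Bound}

Let $w\in I_Z$ be a geometric point above $z\in Z$, in characteristic zero or greater than $n$. The Taylor series of $\nabla$ trivializes $\cH$ over $\Spec\cO_{A,z}/\fm_z^n$. The Hodge filtration then identifies this scheme with the corresponding neighborhood of $\EE_z$ in a product of two Lagrangian Grassmannians. So we can intersect $Z$ with $\Omega_w$ inside this neighborhood.

\begin{definition}
Let $\cB_n\subset I_Z$ be the constructible set, over $\fo[1/n!]$, where this intersection has length at least $n$.
\end{definition}

If $w\notin\cB_n$, then by Nakayama's lemma $\fm_z^{n-1}$ vanishes on the intersection, and the same holds at every higher order. Thus the $\cB_n$ decrease. Over $\CC$, a point $w$ lies in every $\cB_n$ if and only if $\Omega_w$ contains the germ of an analytic curve in $Z$ through $z$.

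\begin{lemma}\label{Llocal}
For each $\nu$ there is a $\nu'$ with the following property, for large $p$. Suppose $w\in\Sigma\cap I_Z$ lies above $z$, is not in $\cB_\nu$, and has at most one coordinate in $\Delta$. Then
$\fm_z^{\nu'}\cO_{\Sigma,w}\subset\fa\cO_{\Sigma,w}$.
\end{lemma}

\begin{proof}
If $w$ is not a vertex, then $\fm_z$ generates the maximal ideal of $\cO_{\Sigma,w}$. Modulo $\fm_z^\nu$, the horizontal subbundles $U_1$ and $U_3$ are constant, because $\nu<p$. So $\Spec\cO_{\Sigma,w}/\fm_z^\nu$ maps into $\Omega_w$, and Nakayama's lemma gives the claim with $\nu'=\nu$.

Now suppose $w=(y,y')$ with $y\in T$. Let $L$ be the length of $\cO_{A,z}/\fm_z^{2\nu}$. Choose $b>6L\nu$, let $n=3\nu b$, and assume $p>n$. We work modulo $\fm_z^n$. In the first factor, choose a basis of $\EE$ adapted to $U_1\subset U_2$ at $y$, and write the nearby Lagrangians as graphs of symmetric matrices $\tau$. Then $\Omega_y$ is defined by $\operatorname{rank}\tau\le1$ and $\tau_{11}=\tau_{12}=\tau_{13}=0$.

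The ideal $\fm_z$ cuts out $T\times\{y'\}$ near $w$, because $\cF_3\to TA_3$ has rank one along $T$. The subbundle $U_3$ is horizontal and is constant along $T$, so it is constant. Hence $U_2\subset U_3$ is the kernel of a row vector $v=(v_1,t,1)$, and $\tau=s\,v^{\mathsf t}v$, where $s$ is an equation for $T$. The line $U_1$ is spanned by a vector $(1,u_2,u_3)$ with $du_i=0$, and $v_1=-tu_2-u_3$. Since $v$ embeds $T$, the functions $s,t$ are local coordinates on $\Sigma_3$. Then $u_i\in t^pk[[t^p]]$, and so
\begin{equation}\label{Etau}
\tau_{11}\in(st^{2p}),\qquad\tau_{23}=st,\qquad\tau_{33}=s.
\end{equation}
As in the first case, the second factor maps into $\Omega_{y'}$.

Let $\cO_1$ be the quotient of $\cO_{Z,z}/\fm_z^n$ by the $2\times2$ minors of $\tau$ and the ideal of $\Omega_{y'}$. It maps to $\cO_2=\widehat\cO_{\Sigma,w}/(\fa+\fm_z^n)$. In $\cO_1$ we have $\fm_z^\nu\subset(\tau_{11},\tau_{12},\tau_{13})$ and $\tau_{1i}\tau_{1j}=\tau_{11}\tau_{ij}$. So $\fm_z^{2\nu}\subset(\tau_{11})$. Since $\tau_{11}^n=0$, the ring $\cO_1$ has length at most $Ln<b^2/2$.

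There are more than $b^2/2$ monomials $s^it^j$ with $1\le i\le b$ and $0\le j\le i$. By \eqref{Etau}, they lie in the image of $\cO_1$, so they are linearly dependent in $\cO_2$. Taking the least $i$, and then the least $j$, occurring in a relation gives $s^it^j\in s^{i+1}\cO_2$. Iterating gives $s^it^{jn}\in s^{i+n}\cO_2=0$. By \eqref{Etau}, $\tau_{11}^b=0$ in $\cO_2$, and so $\fm_z^{2\nu b}\cO_2=0$. As $2\nu b<n$, Nakayama's lemma gives the claim with $\nu'=2\nu b$.
\end{proof}

\subsection{Excess Intersection in Characteristic Zero}

\begin{notation}\label{Nspecial}
We consider the moduli schemes $\cS$ of points of $A_3$ together with an endomorphism $u\notin\ZZ$ of one of the following types. Here $\dagger$ is the Rosati involution, and $m$ is a given positive integer.
\begin{enumerate}[(i)]
\item $u^\dagger=u$ and $u^2=mu$.
\item $u^\dagger=u$, and $u$ is a root of a given monic irreducible cubic over $\ZZ$.
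\item $u^\dagger=-u$ and $u^2=-m$.
\end{enumerate}
These are finite and unramified over $A_3$. In characteristic zero, and hence for large $p$, they have dimensions at most $4$, $3$, and $2$. Likewise $u$ has two distinct eigenvalues on $\EE$ in type (i), and three in type (ii). Let $\cT_\cS\subset I_3$ be the set of $y$ above a point of $\cS$ such that either $y\in\Delta$, or some nonzero $\xi\in\sT_y$ satisfies the tangency condition
\begin{equation}\label{Eu}
\xi(ue,e')=\xi(e,u^\dagger e').
\end{equation}

We also consider the Hecke correspondence $\cS_m\to A_3\times A_3$, classifying isogenies which multiply the polarization by $m$. Let $\cT_m\subset I_3\times I_3$ be the set of $w$ above a point of $\cS_m$ such that either $w$ is a vertex, or some nonzero vector in $\sT_w$ is tangent to $\cS_m$.
\end{notation}

\begin{definition}
If $h=3$, the \emph{exceptional sets} in $I$ are the sets $\cT_\cS\times I_3$, $I_3\times\cT_\cS$, and $\cT_m$. If $h=2$, they are the sets $\cT_\cS\times I_2$ with $\cS$ of type (i) or (ii), and the sets $\cT_\cS\times I_2|_C$ with $\cS$ of type (iii) and $C\subset A_2$ a curve defined over $\overline\QQ$.
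\end{definition}

There are countably many exceptional sets, and they are constructible.

We use the Ax--Schanuel theorem of Mok, Pila, and Tsimerman \cite[Theorem~1.1]{MPT} in the following form. Let $\gamma$ be an irreducible germ of an analytic curve in the product $\HH_3\times\HH_h$ of Siegel spaces. Let $\gamma^{\rm Zar}$ be its Zariski closure in the product of Lagrangian Grassmannians, let $Z_\gamma$ be the Zariski closure of its image in $A_\CC$, and let $\cD$ be the smallest weakly special subdomain containing it. Then
\begin{equation}\label{EAS}
\dim\gamma^{\rm Zar}+\dim Z_\gamma\ge1+\dim\cD.
\end{equation}
The domain $\cD$ is an orbit of the connected monodromy group of $Z_\gamma$, which is normal in the generic Hodge group \cite{Andre}.

We also use the classification of simple complex abelian threefolds \cite[Section~2]{MZ}. The endomorphism algebra is $\QQ$, a totally real cubic field, an imaginary quadratic field, or a sextic CM field. The Hodge group is $\Sp_6$ in the first case and a unitary group of signature $(2,1)$ in the third.

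\begin{proposition}\label{Pexceptional}
There are an integer $\nu$ and finitely many exceptional sets whose union contains $\cB_\nu$, in characteristic zero and in all large characteristics.
\end{proposition}

\begin{proof}
It suffices to show that each complex point $w$ of $\bigcap_n\cB_n$ lies in an exceptional set. Indeed, compactness of the constructible topology on $I_{\overline\QQ}$ then gives the statement in characteristic zero, and an inclusion of constructible sets spreads out.

Choose a germ $\gamma\subset\Omega_w$ through the base point which maps into $Z$. Then $\dim\gamma^{\rm Zar}\le r$. Let $\cD_1$ and $\cD_2$ be the projections of $\cD$.

Suppose first that a projection to $\HH_3$, say $\cD_1$, is neither a point nor all of $\HH_3$. Its generic Hodge group is not $\Sp_6$, so $\cD_1$ lifts to some $\cS$ of type (i), (ii), or (iii). The tangent line to the projection of $\gamma$ shows that the first coordinate $y$ of $w$ lies in $\cT_\cS$. This is enough unless $h=2$ and the generic endomorphism algebra is imaginary quadratic.

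In that case, $\cD_1$ is a ball whose Zariski closure is a projective plane. The singular surface $\Omega_y$ meets this plane in dimension at most $1$. So $\dim\gamma^{\rm Zar}\le1+\min(1,\dim\cD_2)$. Also $\cD=\cD_1\times\cD_2$, because $\mathfrak{sl}_3$ is not a subquotient of $\mathfrak{sp}_4$, and $\dim Z_\gamma\le2$ by Lemma~\ref{Lprym}(a). Now \eqref{EAS} forces $\dim Z_\gamma=2$ and $\dim\cD_2\le1$. Thus $Z_\gamma$ is a component of the part of $Z$ above the image of $\cS$, so it is defined over $\overline\QQ$. Its image in $A_2$ lies in a curve defined over $\overline\QQ$, as required.

Suppose now that each projection to $\HH_3$ is a point or is surjective. If $h=2$, then $\cD_1=\HH_3$ by Lemma~\ref{Lprym}(a), and $\cD=\HH_3\times\cD_2$ by Goursat's lemma. The very general point of $Z_\gamma$ has $J$ simple, so it comes from $R$. Hence $\dim Z_\gamma\le3+\dim\cD_2$, which contradicts \eqref{EAS}.

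If $h=3$, then $\cD=\HH_3\times\HH_3$ contradicts \eqref{EAS}, since $4+8<13$. If one projection is a point, then $\dim\gamma^{\rm Zar}\le2$, so $\dim Z_\gamma\ge5$. At a very general point of $Z_\gamma$, the varying factor is simple and is not isomorphic to the constant one. This contradicts Lemma~\ref{Lprym}(b). By Goursat's lemma, the only remaining case is that $\cD$ lifts to a Hecke correspondence $\cS_m$. Then $w\in\cT_m$.
\end{proof}

We keep this value of $\nu$ for the rest of the paper.

\subsection{Counting the Bad Components}

\begin{definition}
A component of $\Sigma$ is \emph{bad} if it meets $\cB_\nu$, or if it contains a point of $I_Z$ with both coordinates in $\Delta$. Otherwise it is \emph{good}.
\end{definition}

\begin{proposition}\label{Pbad}
There are $O(p^{4h-1})$ bad components.
\end{proposition}

\begin{proof}
The second condition requires $h=3$ and says that the pair of centers lies in $Z$. By Lemma~\ref{Ldegree}(c), it holds for $O(p^8)$ components. By Proposition~\ref{Pexceptional}, it remains to prove two claims.

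\smallskip
{\bf Claim 1:} A fixed set $\cT_\cS$ meets $O(p^5)$ components of $\Sigma_3$.

Let $y\in\Sigma_3\cap\cT_\cS$. If $y\in T$ or if $y$ has $a$-number $1$, then $u$ preserves $N$ by Lemma~\ref{Lfibers}. So the center lies in the image of $\cS$, and there are $O(p^4)$ such centers.

Otherwise $y$ lies on a special fiber. By \eqref{Eu}, $u$ preserves the radical of $\xi$, which is $U_1$ or $U_2$. Since $u^\dagger=\pm u$, it follows from \eqref{Eflag} that $u$ preserves both $M_1$ and $M_1^\vee$. A given $B_1$, with its polarization and level structure, occurs on at most $p^2+1$ components. So it suffices to show that $O(p^3)$ varieties $B_1$ arise.

Consider pairs consisting of a superspecial point of $\cS$ at which $u|_\EE$ is not scalar, and a $u$-stable choice of $M_1$. There are $O(p^{\dim\cS})$ such points. The choices of $M_1$ give eigenvectors of $u$ on a Hermitian curve, and the eigenvectors lie on at most three lines in the plane. So there are $O(p^{\dim\cS+1})$ pairs.

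The plane $M_1/M_1^\vee$ has a nondegenerate alternating form. In types (i) and (ii), $u$ is self-adjoint for it, hence scalar. Thus each of the $p^2+1$ superspecial points of the fiber gives a pair, and there are $O(p^5/p^2)$ varieties $B_1$. In type (iii), $u$ is skew-adjoint on this plane, with distinct eigenvalues $\pm\sqrt{-m}\in\FF_{p^2}$. Its eigenlines are stable under $FV^{-1}$, so $M_0$ itself is superspecial. By \eqref{Eu}, $u|_\EE$ is not scalar. So $y$ gives a pair, and there are $O(p^3)$ pairs.

\smallskip
{\bf Claim 2:} A fixed set $\cT_m$ meets $O(p^{11})$ components of $\Sigma_3\times\Sigma_3$.

Let $(y,y')$ lie in the intersection. If $y\in T$, there are $O(p^6)$ choices for its center, $O(1)$ choices for the image of $y'$, and $O(p^5)$ choices for the component of $y'$. The case $y'\in T$ is symmetric.

Otherwise the isogeny, whose degree is prime to $p$, identifies the two Dieudonn\'e modules. Under this identification $\sT_y$ and $\sT_{y'}$ share a nonzero form, and its radical shows that the two lattices $M_1$ agree. If the $a$-number is $1$, the centers correspond under $\cS_m$, which gives $O(p^6)$ components. If not, two special fibers correspond, which gives $O(p^6\cdot p^3\cdot p^2)$ components.
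\end{proof}

\section{Finiteness in Genus Five}\label{Sfinite}

\begin{lemma}\label{Lcdf}
Let $p$ be large and let $\mathcal X\to C$ be a family of smooth curves of genus $3$ over a smooth connected curve over $k$. Suppose that $\omega_1,\omega_2$ are independent horizontal sections of the Hodge bundle with a common zero $q$ on the geometric generic fiber. Then the Kodaira--Spencer class of the family is zero.
\end{lemma}

\begin{proof}
We may replace $C$ by an affine \'etale neighborhood with a coordinate $t$. Since $\omega_i$ is horizontal, it lifts to a closed regular $1$-form $\tilde\omega_i$ on $\mathcal X$. Write $\tilde\omega_1\wedge\tilde\omega_2=\omega\wedge dt$, where $\omega$ is a regular relative differential. At $q$, both $\tilde\omega_i$ are multiples of $dt$, so $\omega(q)=0$. As $h^0(K-q)=2$, we have $\omega=a\omega_1+b\omega_2$ for functions $a,b$ on $C$. After replacing the lifts by $\tilde\omega_1+b\,dt$ and $\tilde\omega_2-a\,dt$, their wedge product is zero.

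Thus $\tilde\omega_2=f\tilde\omega_1$, where $f$ has degree $2$ or $3$ on the generic fiber. Both forms are closed, so $\tilde\omega_1=\phi\,df$ with $d\phi\wedge df=0$. Let $\partial$ be the derivation of $k(\mathcal X)$ with $\partial t=1$ and $\partial f=0$. Then $\partial\phi=0$.

There is no nonzero regular differential on $\PP^1$, so $\phi\notin k(C)(f)$. Hence $\phi$ generates $k(\mathcal X)$ over $k(C)(f)$. The coefficients and the discriminant of its minimal polynomial are rational functions of $f$ which are killed by $\partial$. Their degrees are bounded, hence less than $p$. Taking logarithmic derivatives shows that each of their zeros and poles $c$ satisfies $\partial c=0$. These include all the finite branch points of $f$. At a ramification point, we can write $f-c$ or $1/f$ as $x^e$ for a formal parameter $x$, with $e\le3$, and then $\partial x=0$. So $\partial$ is regular along the whole generic fiber. It lifts $\partial/\partial t$, which proves the lemma.
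\end{proof}

\begin{proposition}\label{Pfinite}
If $h=2$ and $p$ is large, then the supersingular locus of $R_k$ is finite.
\end{proposition}

\begin{proof}
Suppose it contains an irreducible curve $C$. By Lemma~\ref{Lprym}(a), $J$ is not constant on $C$. By Proposition~\ref{Pleaves}(a), after replacing $C$ by a smooth \'etale neighborhood, we can lift $C\to Z$ to $\Sigma$, avoiding the vertices. The image lies in $\cB_\nu$ by Lemma~\ref{Llocal}. After shrinking $C$, it lies in one of the exceptional sets of Proposition~\ref{Pexceptional}.

The Prym is not constant on $C$. Indeed, $S_3\times S_2$ is complete and $\rho$ is proper, so a finite cover of $C$ extends to a complete curve in $R^c$. On that curve, $\deg\lambda_1'=\deg\lambda_1>0$ by \eqref{Elambda}. So the Pryms fill out a component of $S_2$, on which $\lambda_1$ has degree $p-1$. For large $p$, this component does not lie in the reduction of a fixed curve. Thus the exceptional set has type (i) or (ii).

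Let $\kappa\in H^0(X,2K)^\vee$ be the Kodaira--Spencer class at the generic point of $C$. It is nonzero because $R\to\cM_3$ is \'etale. Let $\xi$ be the form it induces on $H^0(X,K)$. If $X$ is not hyperelliptic, then $\Sym^2H^0(K)=H^0(2K)$. If $X$ is hyperelliptic, then $\kappa$ is invariant under the hyperelliptic involution, and $\Sym^2H^0(K)$ maps onto the invariant part of $H^0(2K)$. In both cases $\xi\ne0$.

\smallskip
{\bf Claim:} The radical of $\xi$ is $U_2$.

If $J$ has $a$-number at least $2$, then $C$ maps to a special fiber. There $B_1$ is constant, so $U_2$ is horizontal and the claim holds. This covers type (i), since then $J$ is isogenous to a product by an isogeny of degree prime to $p$. Otherwise the type is (ii) and the $a$-number is $1$. We may assume that $u$ is defined over $C$, so that \eqref{Eu} holds. Then $\xi$ is diagonal in the eigenbasis of $u$. By Lemma~\ref{Lfibers}, $U_2$ is stable under $u$, so it is spanned by two eigenvectors. Since $\xi(U_2,U_2)=0$, the claim follows.

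\smallskip
By the claim, $\nabla U_2\subset\EE\cap U_3=U_2$. The bundle $U_3$ is a quotient of a bundle with trivial connection, so $U_2$ has zero $p$-curvature. By Cartier descent, it has a local horizontal basis $\omega_1,\omega_2$. Let $q$ be the point of the canonical plane where these two linear forms vanish. As a functional on $\Sym^2H^0(K)$, the form $\xi$ is a nonzero multiple of evaluation at $q$. We show that $q$ lies on the canonical image of $X$. Lemma~\ref{Lcdf} then gives $\kappa=0$, a contradiction.

If $X$ is hyperelliptic, then $\xi$ kills the equation of the canonical conic, as required. Otherwise, choose a basis $\alpha,\beta$ of $H^0(K+\eta)$ such that $\alpha$ spans the line $U_1$ of the Prym. View $\alpha^2,\alpha\beta,\beta^2\in H^0(2K)$ as linearly independent conics $Q_1,Q_2,Q_3$. The quartic $Q_1Q_3-Q_2^2$ vanishes on $X$. If it were zero, then $Q_1$ would be the square of a linear form, and $\eta$ would be trivial. So it is the equation of $X$, as in \cite{Bruin}. Applying \eqref{Etangent} to the Prym gives $\kappa(Q_1)=\kappa(Q_2)=0$. Thus $Q_1(q)=Q_2(q)=0$, and $q\in X$.
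\end{proof}

\section{Counting the Supersingular Curves}\label{Scount}

\subsection{Auxiliary Polynomials}

Suppose $\mathcal U$ is a fixed smooth quasi-projective scheme with geometrically irreducible fibers, and $\mathcal G\subset T\mathcal U$ is a fixed subbundle of rank $e\ge1$. A \emph{leaf} is a smooth irreducible closed subvariety $\Gamma\subset\mathcal U_k$ with $T\Gamma=\mathcal G|_\Gamma$.

\begin{lemma}\label{Lstepanov}
Let $W\subset\mathcal U$ be a fixed closed subset of codimension greater than $e$, and let $\epsilon>0$. There is a fixed homogeneous form $Q$, not identically zero on $\mathcal U$, with the following property for large $p$. If $\Gamma$ is a leaf and $Q|_\Gamma\ne0$, then $\Gamma\cap W$ has at most $\epsilon\deg\Gamma$ isolated points.
\end{lemma}

\begin{proof}
Let $n$ be the dimension of the fibers of $\mathcal U$. Cover $\mathcal U$ by finitely many affine charts, on each of which some homogeneous coordinate $x_0$ is invertible and $\mathcal G$ has a basis $\partial_1,\ldots,\partial_e$. Choose a positive integer $c$. For a form $Q$ of degree $d$, we require on each chart that
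\[
\partial_1^{i_1}\cdots\partial_e^{i_e}(Q/x_0^d)\ \text{ vanish on $W$ whenever }\ i_1+\cdots+i_e<cd.
\]
These $O_c(d^e)$ functions are polynomials of degree $O_c(d)$ in fixed generators of the coordinate ring. So this imposes $O_c(d^{e+\dim W})=O_c(d^{n-1})$ linear conditions. The forms of degree $d$ on $\mathcal U$ span a space whose dimension grows like $d^n$. Thus for large $d$ there is a nonzero solution in characteristic zero, which we spread out.

For $p>cd$, the divisor of $Q|_\Gamma$ has multiplicity at least $cd$ at each point of $\Gamma\cap W$, and it has degree at most $d\deg\Gamma$. Suppose $W$ is cut out by forms of degree $d_0$, and intersect the divisor with $e-1$ general such forms. Each isolated point of $\Gamma\cap W$ is isolated in this intersection and has multiplicity at least $cd$. By B\'ezout's theorem, there are at most $d_0^{e-1}\deg\Gamma/c$ such points. Take $c\ge d_0^{e-1}/\epsilon$.
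\end{proof}

\begin{lemma}\label{Lsuperspecial}
The variety $Z_k$ has $o(p^{2h+2})$ superspecial points.
\end{lemma}

\begin{proof}
By Lemma~\ref{Ldegree}(c), it suffices to treat a smooth dense open subset $Z'$ of one geometric component of $Z$. Let $\mathcal U\to Z'$ be the bundle of pairs of Lagrangian subspaces in $\cH(J)$ and $\cH(P)$. The connection gives a horizontal subbundle $\mathcal G$ of rank $2h+2$. Let $W$ be the section given by the Hodge bundles. Its codimension is $\dim A>2h+2$.

In characteristic $p$, the kernels of Verschiebung are horizontal Lagrangian subbundles, so they give a section $\Gamma$ which is a leaf. Since $V:\cH\to\EE^{(p)}$ extends to the toroidal boundary, the Pl\"ucker coordinates of $\Gamma$ have degree $O(p)$. Hence $\deg\Gamma=O(p^{2h+2})$. The set $\Gamma\cap W$ is the finite set of superspecial points.

It remains to check that the form $Q$ of Lemma~\ref{Lstepanov} is nonzero on $\Gamma$ for large $p$. Over $\CC$, the common zero set of $Q$ and all its iterated derivatives along $\mathcal G$ is stable under parallel transport. Its fibers are proper closed subsets of a product of Lagrangian Grassmannians which are stable under monodromy. By Lemma~\ref{Lprym}(c), they are empty. So $Q$ and finitely many of its derivatives have no common zero, and this remains true for large $p$. They would all vanish on $\Gamma$ if $Q$ did.
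\end{proof}

\subsection{General Points of the Intersection}

\begin{lemma}\label{Lopen}
There is a fixed dense open subset $I^\circ\subset I_Z$ such that the following hold for each $w\in I^\circ$ above $z\in Z$.
\begin{enumerate}[(i)]
\item Near $z$, the variety $Z$ is smooth and $R^c\to Z$ is finite \'etale. Each point above $z$ is a smooth cover for which $X$ is not hyperelliptic and $\#\Aut(Y)=2$.
\item The point $w$ is not a vertex, and $T_zZ\cap\sT_w=0$.
\item If $\xi\in T_zZ$ is tangent to one factor $A_3$ of $A$, and $\xi(U_1,\EE)=0$ in that factor, then $\xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions are constructible, so it suffices to check them generically over $\CC$. By Lemma~\ref{Lprym}(c), a very general cover has $\End(\Jac Y)\otimes\QQ=\QQ\times\QQ$. So $\Aut(Y)\subset\{\pm1\}^2$. It does not contain $-1$, since a quotient of a hyperelliptic curve is hyperelliptic. This and generic smoothness give (i).

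The same fact and Proposition~\ref{Pexceptional} show that a very general $w\in I_Z$ is not in $\cB_\nu$. The map from $I_Z$ to the local analytic space of leaves of $\cF$ therefore has a discrete fiber at $w$. Its source and target are smooth of the same dimension, so it is generically a local isomorphism. This is (ii).

If $h=3$, the vectors in $T_zZ$ tangent to one factor form a pencil of ternary quadratic forms, by Lemma~\ref{Lprym}(b). A pencil has at most two members of rank one, so the radicals of its members do not cover the plane. This gives (iii). If $h=2$, condition (iii) says that the three-dimensional subspaces $\omega\cdot H^0(K)$ and $\Sym^2H^0(K+\eta)$ of $H^0(2K)$ meet trivially, where $\omega$ spans $U_1$. The pencil $|K+\eta|$ has no base point when $X$ is not hyperelliptic, and the four zeros of a general $\omega$ lie in four different members. A nonzero element of $\Sym^2H^0(K+\eta)$ is a product of two sections, so it cannot vanish at all four.
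\end{proof}

\begin{proposition}\label{Panumber}
For all but $o(p^{6h})$ points of $\Sigma\cap I^\circ$, both $J$ and $P$ have $a$-number $1$.
\end{proposition}

\begin{proof}
Let $y\in\Sigma_3-\Delta$ have $a$-number $j\in\{1,2\}$, and let $\xi$ be a Zariski tangent vector to $\Xi_j$ at its image. We first show that
\begin{equation}\label{Estrata}
\xi(U_1,\EE)=0,\qquad\text{and}\qquad\xi\in\sT_y\ \text{ if }j=2.
\end{equation}
Trivialize $\cH$ along $\xi$ using $\nabla$. The map $V$ and its iterates are then constant, while $\EE$ moves by $\xi$. On $\Xi_j$, the map $V^{4-j}$ kills $\EE$. At $y$, its kernel on $\cH$ is a hyperplane. This hyperplane is $U_1^\perp=M_1^\vee/pM_0$, because $V^3M_1^\vee\subset pVN\subset pM_0$, and because $V^2M_1^\vee=pM_1^\vee$ when $j=2$. Thus $\EE$ stays inside $U_1^\perp$, which is the first assertion. If $j=2$, then $\EE\cap\ker V=U_2$ at $y$. Since $V|_\EE$ keeps rank one along $\xi$, this plane deforms inside the constant Lagrangian $\ker V$. So $\xi(U_2,U_2)=0$, which proves \eqref{Estrata}.

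Now let $w\in\Sigma\cap I^\circ$ lie above $z=(z_1,z_2)$. We use Lemma~\ref{Ldegree} to count isolated points, and Section~\ref{ssflag} to count their lifts to $\Sigma$. When $h=3$, the two factors play symmetric roles.

\emph{Case 1: $z_1$ has $a$-number $2$.} By \eqref{Estrata} and Lemma~\ref{Lopen}(ii), the image of $w$ in $\Xi_2\times\Sigma_h$ is isolated in the preimage of $Z$. As $\deg\Sigma_h=O(p^{6h-9})$, there are $O(p^{6h-3})$ such points. Each has $p^2+1$ lifts.

\emph{Case 2: $z_1$ has $a$-number $1$ and $z_2$ is superspecial.} By \eqref{Estrata} and Lemma~\ref{Lopen}(iii), $z$ is isolated in $Z\cap(\Xi_1\times\{z_2\})$. Counting the choices of $z_2$, of $z_1$, and of the lift gives $O(p^3\cdot p^6\cdot p)$ points if $h=2$, and $O(p^6\cdot p^6\cdot p^5)$ points if $h=3$.

\emph{Case 3: $h=2$, $z_1$ is superspecial, and $z_2$ has $a$-number $1$.} By Lemma~\ref{Lprym}(a), there are $O(p^6)$ such $z$. Each has $O(p^5)$ lifts.

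\emph{Case 4: $z$ is superspecial.} By Lemma~\ref{Lsuperspecial}, there are $o(p^{2h+2})$ such $z$. Each has $O(p^{4h-2})$ lifts.

In every case the number of points $w$ is $o(p^{6h})$.
\end{proof}

\subsection{Completing the Count}

We now assemble these estimates.

\begin{proof}[Proof of Theorems~\ref{Tfive} and~\ref{Tsix}]
Let $\Sigma^\circ$ be the set of points of $\Sigma\cap I^\circ$ at which both factors have $a$-number $1$. Such a point is the only point of $\Sigma$ above its image in $Z$. Let $R^\circ$ be the set of points of $R(k)$ above these images. By Lemma~\ref{Lopen}(ii), each point of $R^\circ$ is isolated in the supersingular locus. We claim that
\begin{equation}\label{Ecount}
\zeta\cdot[S_3\times S_h]=\#R^\circ+o(p^{6h}).
\end{equation}

By Proposition~\ref{Pleaves}(a), the left side is the sum of $\zeta\cdot\Gamma$ over the components $\Gamma$ of $\Sigma$. By Proposition~\ref{Pbad} and Lemma~\ref{Ldegree}, the bad components contribute $O(p^{6h-1})$ to this sum, and they contain $O(p^{6h-1})$ points of $\Sigma^\circ$.

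Let $\Gamma$ be good, and let $\Gamma\to\overline\Gamma\to A$ be the Stein factorization, which contracts the section $T$ in each factor $\Sigma_3$. By Lemma~\ref{Llocal}, the preimage of $Z$ in $\overline\Gamma$ is finite. Consider one of its points, above $z$, and write $e(\cdot)$ for Samuel multiplicity in its local ring. Near $z$, the variety $Z$ is a union of components of the complete intersection defined by $r$ general elements of $\fa$. These generate a reduction of $\fa\cO_{\overline\Gamma}$. So the intersection multiplicity of $Z$ and $\overline\Gamma$ at this point lies between $0$ and $e(\fa)$. By Lemma~\ref{Llocal}, $\fm_z^{\nu'}\cO_{\overline\Gamma}$ is integral over $\fa\cO_{\overline\Gamma}$, so $e(\fa)\le(\nu')^re(\fm_z)$. Thus the point contributes $O(e(\fm_z))$ to $\zeta\cdot\Gamma$.

At the image of a vertex, $e(\fm_z)=-T^2=O(p)$. Applying Lemma~\ref{Ldegree}(a) to the other factor shows that $\overline\Gamma$ has $O(p^{2h-3})$ such points above $Z$. Summing over $\Gamma$, the vertices contribute $O(p^{6h-2})$. At every other point $e(\fm_z)=1$, so the contribution is $O(1)$.

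The set $W=I_Z-I^\circ$ has codimension greater than $r$ in $I$. Given $\epsilon>0$, apply Lemma~\ref{Lstepanov} to $I$, $\cF$, and $W$. By Lemma~\ref{Ldense}, the form $Q$ vanishes on $O_\epsilon(p^{4h-1})$ components, each of which has $O(p^{2h})$ isolated points in $W$. The other components have $O(\epsilon p^{6h})$ such points in total. Since $\epsilon$ is arbitrary, the good components have $o(p^{6h})$ points in $W$ which are not vertices. By Proposition~\ref{Panumber}, there are $o(p^{6h})$ points in $(\Sigma\cap I^\circ)-\Sigma^\circ$. Finally, by Lemma~\ref{Lopen}, a point of $\Sigma^\circ$ above $z$ is a transverse intersection and contributes exactly $\#\rho^{-1}(z)$. This proves \eqref{Ecount}.

Only $o(p^{6h})$ isolated supersingular points of $R$ lie outside $R^\circ$. Indeed, by Lemma~\ref{Ldegree}(a), $O(p^{6h-1})$ of them lie above the images of the bad components. The others lie above the $o(p^{6h})$ points of the varieties $\overline\Gamma$ that were discarded above, and the fibers of $\rho|_R$ have bounded size.

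A cover with $\#\Aut(Y)=2$ gives exactly $\mu/2$ points of $R$. By \eqref{Ecount} and Proposition~\ref{Pnumber}, the number of isomorphism classes of isolated covers is therefore $(\beta_h+o(1))p^{6h}$. All but $o(p^{6h})$ of them come from $R^\circ$. For these, $X$ is not hyperelliptic and $\#\Aut(Y)=2$. Moreover $Y$ has $a$-number $2$, because the isogeny $J\times P\to\Jac(Y)$ has degree prime to $p$. This proves Theorem~\ref{Tsix}.

When $h=2$, every supersingular cover is isolated, by Proposition~\ref{Pfinite}. A curve $Y$ with $\#\Aut(Y)=2$ determines the cover, so the number of curves has the same asymptotic as the number of covers. This proves Theorem~\ref{Tfive}.
\end{proof}

\begin{remark}
The set $I^\circ$ can be replaced by any smaller fixed dense open set. So a nowhere dense closed substack of $\cR$ defined in characteristic zero contains only $o(p^{6h})$ of the isolated covers. In particular, no fixed family of smaller dimension produces a positive proportion of the curves in Theorem~\ref{Tfive}.
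\end{remark}

\end{document}
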